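\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Alg}{\textsf{FAREY}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{Lazy on-line matching with server capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In lazy on-line matching an arriving task may be started on several servers, which can later abandon it for newer tasks. Kozik and Matecki proved that if every server holds one task, then the best deterministic competitive ratio is $1-\pi/\cosh(\frac{\sqrt3}{2}\pi)\approx0.588$. They asked about servers that hold $b$ tasks, and about randomization.
We give a deterministic algorithm for every $b$. Its guarantee is an explicit product over gaps between Farey fractions, and for $b=1$ it equals their optimal ratio. We prove that the best deterministic ratio is $1-1/e-\Theta(1/b^2)$, while without laziness it is $1-1/e-\Theta(1/b)$. For $b=2$ it lies between $0.613$ and $0.621$. A construction of Kapralov shows that the randomized ratio is exactly $1-1/e$ for every $b$. Thus, contrary to what was expected, lazy $b$-matching does not pass this barrier.
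\end{abstract}

\maketitle

\section{Introduction}

Consider a set $D$ of servers and a sequence $U$ of tasks, each of which can be performed only by some of the servers. The tasks arrive one at a time, and we wish to serve as many as possible. If a server takes one task and all decisions are final, then a deterministic algorithm can guarantee one half of the optimum and no more. A randomized one can guarantee $1-1/e$, as Karp, Vazirani and Vazirani showed~\cite{KVV}. If a server takes up to $b$ tasks, then the best deterministic ratio, found by Kalyanasundaram and Pruhs~\cite{KP}, is
\begin{equation}\label{eq:KP}
1-\Bigl(1+\frac1b\Bigr)^{-b}=1-\frac1e-\frac1{2eb}+O(b^{-2}).
\end{equation}

Kozik and Matecki~\cite{KM} proposed to postpone a part of the decision. Their \emph{lazy} (or \emph{deferred}) algorithm gives a new task a group of at most $\alpha$ servers. Later tasks may take members away from the group, and a task counts as served if its group survives. For servers of capacity one they determined the best deterministic ratio:
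\begin{equation}\label{eq:KM}
1-\frac{\alpha}{1+\alpha}\prod_{s=1}^{\alpha-1}\frac{s+s^2}{1+s+s^2}
\quad\xrightarrow{\ \alpha\to\infty\ }\quad
1-\frac{\pi}{\cosh\frac{\sqrt3}{2}\pi}.
\end{equation}
They posed two problems: to find the ratio of randomized lazy matching, and to find the ratio of lazy $b$-matching. They expected the latter to exceed $1-1/e$.

We show that \eqref{eq:KP} and \eqref{eq:KM} are the cases $\alpha=1$ and $b=1$ of a single guarantee, achieved by a single algorithm. For unbounded groups we prove that its distance from $1-1/e$ has the smallest possible order, namely $1/b^2$.

\subsection{Related work}
Lazy algorithms keep few edges, so they resemble streaming algorithms. Goel, Kapralov and Khanna~\cite{GKK} obtained the ratio $1-1/e$ deterministically in one pass, by storing a sparse subgraph called a matching skeleton. Its degrees are not bounded, so it cannot serve as a lazy assignment. The balanced flows behind the skeleton were also studied by Bernstein, Holm and Rotenberg~\cite{BHR}, who used the fact that loads only grow when tasks arrive. We use these flows as well, and we analyse them by a version of the usual water-filling argument~\cite{KP}. The new ingredient of our algorithm is a way to bound the degrees of a flow while changing the loads very little.

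Kapralov~\cite{Kap} proved that one-pass algorithms with nearly linear memory cannot beat $1-1/e$, even under vertex arrivals. Our Proposition~\ref{prop:grid} is a simplified form of the grid construction in Section~2 of his paper. Theorem~\ref{thm:random} below should therefore be regarded as an application of his idea. The second part of our adversary extends the strategy of~\cite{KM}, with connected sets of servers in place of single groups.

In the related preemptive model, edges arrive one by one and may be discarded later. There Assadi, Jiang and Xiang~\cite{AJX} recently proved that the ratio $1/2$ is optimal.

\subsection{Problem definition}
Let $b$ be a positive integer and let $\alpha$ be a positive integer or $\infty$. The \emph{$\alpha$-lazy $b$-matching game} is played by Builder and Scheduler on a known finite set $D$ of servers. Each of its finitely many rounds has two moves.
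\begin{enumerate}
\item Builder presents a task $u$ with a neighborhood $N(u)\subseteq D$.
\item Scheduler chooses a group $m(u)\subseteq N(u)$ with $\abs{m(u)}\leq\alpha$, and may remove servers from earlier groups. Afterwards every server must belong to at most $b$ groups.
\end{enumerate}
A task is \emph{served} if its group is nonempty at the end. The \emph{size} $n$ of the game is the largest number of tasks that can be assigned to their neighbors with at most $b$ tasks per server.

Nothing changes if a server may leave a group only to make room for the new task, since Scheduler can delay every removal until it is needed. So for $b=1$ this is the game of~\cite{KM}.

Let $\operatorname{val}_{\alpha,b}(n)$ be the largest number of served tasks that a deterministic Scheduler can guarantee in games of size $n$. The \emph{competitive ratio} is
\[
\rho(\alpha,b)=\liminf_{n\to\infty}\operatorname{val}_{\alpha,b}(n)/n .
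\]
The randomized ratio is defined in the same way from the expected number of served tasks. In that case Builder fixes the whole sequence in advance.

\subsection{Main results}
For finite $\alpha$ consider the set of \emph{checkpoints}
\[
\Lambda(\alpha,b)=\Bigl\{\,j+\frac pq\ :\ j,p,q\in\mathbb Z,\ \ 0\leq j<b,\ \ 1\leq q\leq\alpha,\ \ 0\leq p\leq\min(q,b-j)\Bigr\}.
\]
List its elements as $0=\lambda_0<\lambda_1<\dots<\lambda_h=b$, and put
\[
\gamma(\alpha,b)=1-\prod_{i=1}^{h}\Bigl(1+\frac{\lambda_i-\lambda_{i-1}}{b}\Bigr)^{-1}.
\]

\begin{theorem}\label{thm:alg}
The deterministic algorithm $(\alpha,b)$-\Alg{} serves at least $\gamma(\alpha,b)\,n$ tasks in every $\alpha$-lazy $b$-matching game of size $n$.
\end{theorem}

For $\alpha=1$ the checkpoints are $0,1,\dots,b$, and $\gamma$ equals \eqref{eq:KP}. For $b=1$ they are $0,\frac1\alpha,\dots,\frac12,1$, and $\gamma$ equals \eqref{eq:KM}. In the other direction we prove the following bound, which for $b=1$ is the limit in \eqref{eq:KM}.

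\begin{theorem}\label{thm:upper}
For all $\alpha$ and $b$,
\[
\rho(\alpha,b)\leq1-e^{-(b-1)/b}\prod_{s=1}^{\infty}\Bigl(1+\frac1{bs(s+1)}\Bigr)^{-1}.
\]
\end{theorem}

Together these theorems determine how fast the ratio converges.

\begin{theorem}\label{thm:rate}
For every $b\geq1$ and every $\alpha\geq b$, including $\alpha=\infty$,
\[
1-\frac1e-\frac1{b^2}\ \leq\ \rho(\alpha,b)\ \leq\ 1-\frac1e-\frac1{33b^2}.
\]
Moreover, $0.613<\rho(\infty,2)<0.621$.
\end{theorem}

For comparison, the classical ratio for $b=2$ is $5/9$, and running the algorithm of~\cite{KM} on two copies of each server guarantees $0.588$.

\begin{theorem}\label{thm:random}
For all $\alpha$ and $b$, the randomized competitive ratio equals $1-1/e$.
\end{theorem}

Section~\ref{sec:worst} describes Builder's strategies and proves Theorems~\ref{thm:upper} and~\ref{thm:random}. Section~\ref{sec:alg} presents the algorithm. Theorems~\ref{thm:alg} and~\ref{thm:rate} are proved in Section~\ref{sec:comp}.

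\section{Worst case scenarios for a lazy algorithm}\label{sec:worst}

Nothing in this section depends on $\alpha$. Builder maintains a set $A\subseteq D$ of \emph{active} servers and a set $T$ of \emph{marked} tasks. We call a position \emph{regular} if
\begin{itemize}
\item $m(u)\subseteq A$ for every $u\in T$ (the group may be empty), and
\item all tasks presented so far can be assigned to their neighbors in $D\setminus A$, exactly $b$ tasks to each of these servers.
\end{itemize}
From a regular position Builder can \emph{finish} the game by presenting $b\abs A$ tasks with neighborhood $A$. The game then has $b\abs D$ tasks, and its size is $n=b\abs D$. Among the marked tasks and the last $b\abs A$ tasks, at most $b\abs A$ are served. Hence
\begin{equation}\label{eq:finish}
\text{Scheduler serves at most $n-\abs T$ tasks.}
\end{equation}
So Builder aims at a regular position with many marked tasks. His first strategy ignores Scheduler's moves.

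\begin{prop}\label{prop:grid}
Let $L\geq2$, $k\geq0$ and $w,M\geq1$ be integers, and let $\abs D=L^{kw+1}M$. There is a random sequence of tasks which, against every deterministic Scheduler, leads to a regular position with
\[
\abs A=\Bigl(1-\frac1L\Bigr)^k\abs D
\qquad\text{and}\qquad
\mathbb E\abs T\geq\frac{kb}{L}\abs A-\frac{kb}{w}\abs D .
\]
\end{prop}

\begin{proof}
Let $X_0$ be the set of vectors over $\{0,\dots,L-1\}$ whose coordinates are indexed by the pairs $(i,j)$ with $1\leq i\leq k$ and $1\leq j\leq w$. Place $LM$ servers at every point of $X_0$. Choose $J_1,\dots,J_k$ independently and uniformly from $\{1,\dots,w\}$, and put
\[
X_i=\{a\in X_{i-1}:a_{i,J_i}\neq0\}.
\]
There are $k$ phases. In phase $i$, for every $a\in X_{i-1}$, Builder presents $bM$ tasks with \emph{home} $a$. They are adjacent to the servers at $a$, and to the servers at all points obtained from $a$ by changing one of the coordinates $(i,1),\dots,(i,w)$. The first $i$ phases do not depend on $J_i$.

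After phase $k$, let $A$ consist of the servers at the points of $X_k$, and mark all tasks with $m(u)\subseteq A$. Then $\abs A=LM\abs{X_k}=(1-1/L)^k\abs D$. Send each task of phase $i$ to the point obtained from its home by setting the coordinate $(i,J_i)$ to zero. Every point of $X_{i-1}\setminus X_i$ receives $bLM$ tasks, all adjacent to its $LM$ servers. So the position is regular.

The number of tasks with home in $X_k$ is $kbM\abs{X_k}=kb\abs A/L$. Suppose that such a task, presented in phase $i$, is not marked. Then its group contains a server whose point differs from its home in the coordinate $(i,J_i)$. Groups only shrink, so this server was in the group at the end of phase $i$.

At that moment there are at most $b\abs D$ pairs $(u,d)$ with $u$ from phase $i$ and $d\in m(u)$. In each pair the point of $d$ differs from the home of $u$ in at most one coordinate, and the set of pairs is independent of $J_i$. Thus the expected number of pairs that differ in $(i,J_i)$ is at most $b\abs D/w$. Summing over $i$ finishes the proof.
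\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Apply Proposition~\ref{prop:grid} with $k=L$ and finish the game. By \eqref{eq:finish}, every deterministic Scheduler serves in expectation at most
\[
\bigl(1-(1-1/L)^L+L/w\bigr)\,n
\]
tasks. By averaging, for every randomized Scheduler the same bound holds on some fixed sequence. The size $n$ grows with $M$. Letting $w\to\infty$ and then $L\to\infty$ gives the upper bound $1-1/e$.

For the lower bound, replace each server by $b$ copies and run the \textsf{RANKING} algorithm of~\cite{KVV}. In expectation it matches at least a $1-1/e$ fraction of a maximum matching (see~\cite{DJK} for a proof). It uses only groups of size at most one.
\end{proof}

Against a deterministic Scheduler, Builder can do better when the servers are nearly full. Groups with several members then use up scarce capacity, and this lets him find small sets of servers that meet few groups.

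\begin{prop}\label{prop:sparse}
Let $r\geq2$ be an integer. Suppose that $m(u)\subseteq A$ for all $u\in T$, and that
\[
\abs T<\Bigl(b-1+\frac1{r-1}\Bigr)(\abs A-r+1).
\]
Then some set $Z\subseteq A$ of size $r$ meets the groups of at most $(b-1)r+1$ marked tasks.
\end{prop}

\begin{proof}
We count only groups of marked tasks. Join two active servers if they lie in a common group. List every connected component so that each server, except the first, is joined to an earlier one. The first server lies in at most $b$ groups, and each further server adds at most $b-1$ new ones. So an initial segment of length $z$ meets at most $(b-1)z+1$ groups. We are done if some component has at least $r$ servers, so assume that none has.

Call a component with $z$ servers \emph{light} if it meets at most $(b-1)z$ groups. If the light components have at least $r$ servers in total, concatenate their lists and let $Z$ consist of the first $r$ entries. This set is a union of light components and at most one further initial segment, so it has the required property.

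Otherwise the remaining components cover at least $\abs A-r+1$ servers. Each of them has some size $z\leq r-1$ and meets $(b-1)z+1\geq(b-1+\frac1{r-1})z$ groups. No group meets two components, so this contradicts the bound on $\abs T$.
\end{proof}

Write $\delta_s=\frac1s-\frac1{s+1}=\frac1{s(s+1)}$.

\begin{prop}\label{prop:top}
Let $K\geq2$ be an integer. From a regular position with $t$ marked tasks and $a$ active servers, Builder can force a regular position with
\[
\abs T\geq\Bigl(t+\Bigl(1-\frac1K\Bigr)a\Bigr)\prod_{s=1}^{K-1}\Bigl(1+\frac{\delta_s}b\Bigr)^{-1}-O(1),
\]
where the constant in $O(1)$ depends only on $b$ and $K$.
\end{prop}

\begin{proof}
Builder plays stages $r=K,K-1,\dots,2$. In stage $r$ he repeats the following step as long as
\begin{equation}\label{eq:while}
\abs T+br<\Bigl(b-1+\frac1{r-1}\Bigr)(\abs A-r+1).
\end{equation}
He presents $br$ tasks with neighborhood $A$ and marks them. After Scheduler has answered, he takes the set $Z$ from Proposition~\ref{prop:sparse}, removes it from $A$, and unmarks the tasks whose groups meet $Z$. The new tasks can be assigned to $Z$, so the position is regular again. Each stage ends, because $A$ shrinks.

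Put $W_r=\abs T+(1-\frac1r)\abs A$. A step of stage $r$ decreases $\abs A$ by $r$ and increases $\abs T$ by at least $br-(b-1)r-1=r-1$. Hence $W_r$ does not decrease during stage $r$. At the end of the stage \eqref{eq:while} fails, so
\[
W_r\geq\Bigl(b-1+\frac1{r-1}+1-\frac1r\Bigr)\abs A-O(1)=(b+\delta_{r-1})\abs A-O(1).
\]
At that moment, therefore,
\[
W_{r-1}=W_r-\delta_{r-1}\abs A\geq\frac{b}{b+\delta_{r-1}}\,W_r-O(1).
\]
Combining these inequalities for $r=K,\dots,2$ proves the proposition, since $W_1=\abs T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a deterministic Scheduler. Let $L\geq2$ be a multiple of $b$ and let $k=L(b-1)/b$. Builder plays a sequence from Proposition~\ref{prop:grid} for which $\abs T$ is at least its expectation, so that $\abs T\geq(b-1)\abs A-kb\abs D/w$. He continues as in Proposition~\ref{prop:top} and then finishes the game. By \eqref{eq:finish}, the fraction of the $n=b\abs D$ tasks that is not served is at least
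\[
\Bigl(\Bigl(1-\frac1{bK}\Bigr)\Bigl(1-\frac1L\Bigr)^k-\frac kw\Bigr)\prod_{s=1}^{K-1}\Bigl(1+\frac{\delta_s}b\Bigr)^{-1}-O(1/n).
\]
Let $M\to\infty$, then $w\to\infty$, and finally $K,L\to\infty$. The theorem follows, since $(1-1/L)^k\to e^{-(b-1)/b}$.
\end{proof}

\section{The matching algorithm}\label{sec:alg}

Suppose that each task in some finite set has a nonempty set of \emph{admissible} servers. A \emph{flow} $x$ splits every task $v$ into nonnegative amounts $x(v,d)$ of sum $1$ over its admissible servers. The \emph{load} of a server is $\ell(d)=\sum_vx(v,d)$. For a set $B$ of servers, $\ell(B)$ is their total load. The \emph{support} of $x$ is the bipartite graph of the pairs with $x(v,d)>0$, and for such a pair we say that $v$ \emph{uses} $d$.

A flow is \emph{even} if the servers used by any one task have equal loads. It is \emph{balanced} if every task uses only its least loaded admissible servers. Balanced flows are even. A flow that minimizes $\sum_d\ell(d)^2$ is balanced, since otherwise a small amount could be moved to a less loaded server. For a real $\lambda$ put
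\[
S(\lambda)=\{d:\ell(d)\geq\lambda\},\qquad\Phi(\lambda)=\sum_{d}\min(\ell(d),\lambda).
\]

We first describe the effect of adding a task. Part (a) is a standard property of balanced flows (see~\cite{BHR}).

\begin{prop}\label{prop:add}
Let $x$ be an even flow and let $u$ be a new task with $N(u)\neq\emptyset$. Declare $N(u)$ admissible for $u$. For every old task, declare admissible the servers that it uses in $x$. Let $x'$ be a balanced flow of all these tasks, and let $\ell'$, $S'$, $\Phi'$ refer to $x'$. Then:
\begin{enumerate}
\item[(a)] $\ell'(d)\geq\ell(d)$ for every server $d$;
\item[(b)] if $N(u)\not\subseteq S'(\lambda)$, then $\Phi'(\lambda)=\Phi(\lambda)+1$;
\item[(c)] $\ell'(d)\leq\lfloor\ell(d)\rfloor+1$ for every server $d$;
\item[(d)] if all loads of $x$ are at most $b$ and $N(u)\not\subseteq S(b)$, then all loads of $x'$ are at most $b$.
\end{enumerate}
\end{prop}

\begin{proof}
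(a) Let $B=S(\lambda)\setminus S'(\lambda)$ and consider a task that uses a server of $B$ in $x$. As $x$ is even, all its admissible servers are in $S(\lambda)$. As $x'$ is balanced, in $x'$ it uses only servers outside $S'(\lambda)$. So its whole $x'$-flow goes to $B$. Thus $\ell'(B)\geq\ell(B)$, which is possible only if $B=\emptyset$. This holds for every $\lambda$, which proves (a).

(b) A task that uses a server of $S'(\lambda)$ in $x'$ has all its admissible servers in $S'(\lambda)$. So it is not $u$, and its whole $x$-flow goes to $S'(\lambda)$. Hence $\ell'(S'(\lambda))\leq\ell(S'(\lambda))$, and by (a) the loads on $S'(\lambda)$ have not changed. The total increase of the loads is $1$, and all of it takes place below $\lambda$.

(c) Let $j$ be an integer. For an even flow, $\Phi(j)$ equals $j\abs{S(j)}$ plus the number of tasks that use servers outside $S(j)$. So $\Phi'(j)-\Phi(j)$ is an integer. By (a), it is the part of the total increase that takes place below $j$. Therefore the increase takes place entirely below $j$ or entirely above $j$. In particular $\ell(d)<j<\ell'(d)$ is impossible.

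(d) Take $d\in N(u)$ with $\ell(d)<b$. If $\ell'(d)<b$, then some increase takes place below $b$ by (b). If $\ell'(d)\geq b$, the same is true at $d$ itself. By the proof of (c), no increase takes place above $b$.
\end{proof}

The support of a balanced flow may have large degrees. The next proposition is the key step. It reduces the degrees while keeping the loads between two given fractions. The numerators of these fractions bound the degrees of servers, and the denominators bound the degrees of tasks.

\begin{prop}\label{prop:trim}
Let $p,p'\geq0$ and $q,q'\geq1$ be integers, and let $x$ be a flow on some set of servers with all loads in $I=[p/q,\,p'/q']$. Then there is an even flow $y$ of the same tasks, with support contained in that of $x$ and with all loads in $I$, such that
\begin{enumerate}
\item[(a)] every server is used by at most $\max(p,p')$ tasks;
\item[(b)] every task uses at most $\max(q,q')$ servers;
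\item[(c)] a task that uses a server of integer load uses no other server.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the flows with loads in $I$ and support contained in that of $x$. Let $F$ be a support of such a flow with the fewest edges. Among these flows with support contained in $F$, let $y$ minimize the sum of the squared loads. Its support is exactly $F$.

The flow $y$ is even, because moving a small amount from a more loaded server to a less loaded one keeps the loads in $I$. The graph $F$ is a forest, because along a cycle we could alternately add and subtract the same amount until an edge vanishes.

Fix an edge $vd$ of $F$, and let $\theta>0$ be the common load in its component. Deleting $vd$ splits the component into two trees. Let the one containing $v$ have $t_1$ tasks and $s_1$ servers, and let the one containing $d$ have $t_2$ tasks and $s_2\geq1$ servers. Counting the flow in each tree gives
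\begin{equation}\label{eq:edge}
y(v,d)=t_1-\theta s_1=\theta s_2-t_2>0 .
\end{equation}
If $\theta$ is an integer, then $y(v,d)=1$, which proves (c).

We claim that
\begin{equation}\label{eq:dich}
t_1q'>p's_1\qquad\text{or}\qquad t_2q<ps_2 .
\end{equation}
Suppose that both inequalities fail. Then $s_1\geq1$, and \eqref{eq:edge} gives
\[
p/q\leq t_2/s_2<\theta<t_1/s_1\leq p'/q'.
\]
On a tree, any prescribed sums at the vertices are realized by real edge values, provided that the totals on the two sides of the bipartition agree. (Remove leaves one at a time.) So there is a real function $y^*$ on $F$ with the following properties: it vanishes on $vd$, it has sum $1$ at every task, it has sums $t_1/s_1$ and $t_2/s_2$ at the servers of the first and the second tree respectively, and it equals $y$ on the other components.

Move from $y$ towards $y^*$ along a segment until the value on some edge first becomes zero. This happens at $y^*$ at the latest. The result is a flow with loads in $I$ and with fewer edges than $F$. This contradiction proves \eqref{eq:dich}.

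If $t_1q'>p's_1$, then
\[
y(v,d)\geq t_1-\frac{p'}{q'}s_1\geq\frac1{q'}\geq\frac\theta{p'},
\]
where $p'\geq1$ because $\theta>0$. If $t_2q<ps_2$, then $p\geq1$ and
\[
y(v,d)=\Bigl(\theta-\frac pq\Bigr)s_2+\frac{ps_2-qt_2}{q}
\geq\frac1p\Bigl(\theta-\frac pq\Bigr)+\frac1q=\frac\theta p\geq\frac1q .
\]
So every edge of the component carries at least $\theta/\max(p,p')$ and at least $1/\max(q,q')$. The amounts at a server sum to $\theta$ and the amounts at a task sum to $1$. This proves (a) and (b).
\end{proof}

We say that $y$ is obtained by \emph{trimming $x$ in $I$}.

The algorithm keeps a flow $x$ of the tasks accepted so far, and $m(v)$ is the set of servers used by $v$. A task $v$ is \emph{settled at $d$} if $m(v)=\{d\}$. The following invariant holds between rounds.
\begin{itemize}
\item[$(\star)$] The flow is even and its loads are at most $b$. Every server $d$ has $\lfloor\ell(d)\rfloor$ tasks settled at it and belongs to at most $b$ groups. Every group has at most $\alpha$ elements.
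\end{itemize}

\medskip
\noindent\textbf{Algorithm $(\alpha,b)$-\Alg{}$(u)$.}
\begin{enumerate}
\item If $N(u)\subseteq S(b)$, reject $u$: put $m(u)=\emptyset$ and end the round.
\item Compute a balanced flow $x'$ in which $u$ may use $N(u)$ and each previously accepted task $v$ may use $m(v)$.
\item For each integer $j$, take the servers with $\ell'(d)=j$ and the tasks that use them. Trim this part of $x'$ in $[j/1,\,j/1]$.
\item For each $i$, take the servers whose load $\ell'(d)$ is not an integer and lies in $[\lambda_{i-1},\lambda_i)$, and the tasks that use them. Write $\lambda_{i-1}=j+p/q$ and $\lambda_i=j+p'/q'$, where $j=\lfloor\lambda_{i-1}\rfloor$, $p,p'\leq b-j$ and $q,q'\leq\alpha$. At each of these servers set aside the $j$ tasks that were settled before this round. Trim the rest of this part of $x'$ in $[p/q,\,p'/q']$.
\item Let $x$ consist of all the trimmed parts and the tasks set aside. Update the groups to agree with $x$.
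\end{enumerate}
The classes of servers in lines 3 and 4 are formed once, from the loads of $x'$, and are treated independently.

\begin{prop}\label{prop:legal}
The algorithm is well defined, its moves are legal, and it maintains $(\star)$. For every checkpoint $\lambda$, lines 3--5 do not change $\Phi(\lambda)$ and remove no server from $S(\lambda)$.
\end{prop}

\begin{proof}
The invariant holds for the empty flow. Suppose that it holds before a round in which $u$ is accepted. By Proposition~\ref{prop:add}(d), the loads of $x'$ are at most $b$, so the classes partition $D$. Since $x'$ is even, each task uses servers from only one class.

After line 3, Proposition~\ref{prop:trim}(c) shows that a server of load $j\leq b$ is used by exactly $j$ tasks, all settled at it.

Consider line 4. All of $0,1,\dots,b$ are checkpoints, so $j\leq\lambda_{i-1}<\lambda_i\leq j+1$. The required representations exist by the definition of $\Lambda(\alpha,b)$, with $j=j+0/1$ and $j+1=j+1/1$. A server $d$ of the class has $j<\ell'(d)<j+1$. By parts (a) and (c) of Proposition~\ref{prop:add}, $\lfloor\ell(d)\rfloor=j$. So $d$ indeed had $j$ settled tasks, and they are still entirely at $d$ in $x'$. Without them the loads lie in $[p/q,\,p'/q']$, so trimming applies.

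Afterwards $d$ belongs to at most $j+\max(p,p')\leq b$ groups, and the groups in this class have at most $\max(q,q')\leq\alpha$ elements. The new load of $d$ is in $[j,j+1]$. If it equals $j+1$, then $d$ has one more settled task by Proposition~\ref{prop:trim}(c). Returning the settled tasks raises all loads in the class by $j$, so the flow is even. Thus $(\star)$ holds. Old groups have only shrunk and $m(u)\subseteq N(u)$, so the move is legal.

Finally, line 3 changes no load. Line 4 keeps each load of a class in $[\lambda_{i-1},\lambda_i]$ and preserves the total load of the class. For a checkpoint $\lambda$, the function $z\mapsto\min(z,\lambda)$ is affine on this interval, so $\Phi(\lambda)$ is unchanged. A server of the class with $\ell'(d)\geq\lambda$ has $\lambda_{i-1}\geq\lambda$, so it stays in $S(\lambda)$.
\end{proof}

\section{Competitiveness of the \Alg{} algorithm}\label{sec:comp}

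\subsection{The product formula}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Consider a game of size $n$. By Propositions~\ref{prop:add}(a) and~\ref{prop:legal}, the set $S(\lambda_i)$ and the number $\Phi(\lambda_i)$ never decrease. Let $S_i$ and $\Phi_i$ be their final values. Then $\Phi_0=0$, and $\Phi_h$ is the total load. It equals the number of accepted tasks, all of which are served.

Suppose that a task $u$ has a neighbor outside $S_i$. The load of this neighbor was always below $\lambda_i\leq b$. So $u$ was accepted, and by Proposition~\ref{prop:add}(b) its round increased $\Phi(\lambda_i)$ by $1$. Hence there are at most $\Phi_i$ such tasks. All other tasks have their neighborhoods in $S_i$, so an optimal assignment uses at most $b\abs{S_i}$ of them. Therefore
\[
n\leq\Phi_i+b\abs{S_i}.
\]
Each server of $S_i$ contributes $\lambda_i-\lambda_{i-1}$ to $\Phi_i-\Phi_{i-1}$, and no server contributes a negative amount. It follows that
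\[
\Phi_i-\Phi_{i-1}\geq(\lambda_i-\lambda_{i-1})\abs{S_i}\geq\frac{\lambda_i-\lambda_{i-1}}{b}\,(n-\Phi_i).
\]
Equivalently,
\[
n-\Phi_i\leq\Bigl(1+\frac{\lambda_i-\lambda_{i-1}}{b}\Bigr)^{-1}(n-\Phi_{i-1}).
\]
Applying this for $i=1,\dots,h$ gives $n-\Phi_h\leq(1-\gamma(\alpha,b))\,n$.
\end{proof}

\subsection{Competitive ratio}
We now estimate the two products. Let $H_K=1+\frac12+\dots+\frac1K$.

\begin{prop}\label{prop:gaps}
If $b\leq\alpha<\infty$, then $\sum_{i=1}^h(\lambda_i-\lambda_{i-1})^2<3.7$.
\end{prop}

\begin{proof}
The Farey sequence of order $K$ consists of the reduced fractions in $[0,1]$ with denominators at most $K$. We use its classical properties~\cite[Chapter~III]{HW}: consecutive terms with denominators $q$ and $q'$ are at distance $1/(qq')$, and $q+q'\geq K+1$. So the square of this gap satisfies
\[
\frac1{(qq')^2}=\frac1{(q+q')^2}\Bigl(\frac1q+\frac1{q'}\Bigr)^2
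\leq\frac1{(K+1)^2}\Bigl(\frac1{q^2}+\frac1{q'^2}+\frac2{qq'}\Bigr).
\]
Each denominator $q\leq K$ occurs at most $2q$ times as an end of a gap, and the gaps sum to $1$. Hence the sum of the squared gaps is at most $2(H_K+1)/(K+1)^2$.

The checkpoints in $[j,j+1]$ include a translate of the Farey sequence of order $b-j$. Additional points only decrease the sum of the squared gaps. By Euler's identity $\sum_{K\geq1}H_K/(K+1)^2=\zeta(3)$, the total is at most
\[
\sum_{K\geq1}\frac{2(H_K+1)}{(K+1)^2}=2\zeta(3)+\frac{\pi^2}3-2<3.7 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The ratio $\rho(\alpha,b)$ is nondecreasing in $\alpha$, so for the lower bound we may take $\alpha=b$. The bound is trivial for $b=1$, so let $b\geq2$. The gaps between checkpoints sum to $b$, and $\ln(1+z)\geq z-z^2/2$ for $z\geq0$. Thus Proposition~\ref{prop:gaps} gives
\[
1-\gamma(b,b)\leq\exp\Bigl(-1+\frac{1.85}{b^2}\Bigr)\leq\frac1e\Bigl(1+\frac{1.3\cdot1.85}{b^2}\Bigr)\leq\frac1e+\frac1{b^2}.
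\]
Here we used $e^z\leq1+1.3z$ for $0\leq z\leq\frac12$.

For the upper bound, recall that $\sum_s\delta_s=1$ and $\delta_1=\frac12$. Apply $\ln(1+z)\leq z-z^2/3$, valid for $0\leq z\leq\frac12$, to the term $s=1$ below, and $\ln(1+z)\leq z$ to the other terms:
\[
\frac{b-1}b+\sum_{s\geq1}\ln\Bigl(1+\frac{\delta_s}b\Bigr)\leq1-\frac1{12b^2}.
\]
By Theorem~\ref{thm:upper}, $1-\rho(\alpha,b)\geq\frac1e\bigl(1+\frac1{12b^2}\bigr)$, and $12e<33$.

It remains to treat $b=2$. Factor $s^2+s+z=(s+c)(s+1-c)$, where $c(1-c)=z$. The reflection formula for the Gamma function gives
\[
P(z):=\prod_{s\geq1}\Bigl(1+\frac z{s(s+1)}\Bigr)=\frac{\sin\pi c}{\pi z}=\frac{\cos\bigl(\frac\pi2\sqrt{1-4z}\bigr)}{\pi z}.
\]
In particular $P(1)=\frac1\pi\cosh\frac{\sqrt3}2\pi$ and $P(\frac12)=\frac2\pi\cosh\frac\pi2$.

Apart from the intervals $[0,2/\alpha]$ and $[1,1+1/\alpha]$, whose factors tend to $1$ as $\alpha\to\infty$, the checkpoints are the numbers $2/q$ with $q\geq2$ and the numbers $1+1/q$ with $q\geq1$. In the limit, the factors $1+(\lambda_i-\lambda_{i-1})/2$ multiply to $\frac23P(1)$ for the first family and to $P(\frac12)$ for the second. Theorems~\ref{thm:alg} and~\ref{thm:upper} now yield
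\[
0.613<1-\frac{3\pi^2}{4\cosh\frac{\sqrt3}2\pi\,\cosh\frac\pi2}
\leq\rho(\infty,2)\leq
1-\frac{\pi}{2\sqrt e\,\cosh\frac\pi2}<0.621 .\qedhere
\]
\end{proof}

\section{Conclusion and remarks}

Theorem~\ref{thm:random} answers the question of~\cite{KM} about randomization. It also shows that no capacity $b$ lets a lazy algorithm exceed $1-1/e$. What laziness does offer is a deterministic way to come within $\Theta(1/b^2)$ of this value.

We have not determined the exact deterministic ratio for $b\geq2$. For $\alpha=\infty$ our two bounds contain the same factor $P(1/b)$, which comes from the loads between $b-1$ and $b$. They differ only at lower loads. There the algorithm pays for the gaps between checkpoints, while Builder's strategy does not exploit them.

\begin{problem}
What is the exact value of $\rho(\infty,2)$? Does $b^2\bigl(1-1/e-\rho(\infty,b)\bigr)$ converge?
\end{problem}

For $\alpha<b$, the proof of Proposition~\ref{prop:gaps} applies with Farey sequences of order $\min(\alpha,b-j)$. It gives
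\[
1-\frac1e-\rho(\alpha,b)=O\Bigl(\frac1{b^2}+\frac{\log(\alpha+1)}{\alpha^2b}\Bigr).
\]
So groups of size about $\sqrt{b\log b}$ already achieve the optimal order. For a fixed $\alpha\geq2$ our bounds leave the order between $1/b^2$ and $1/b$.

\begin{problem}
Is $1-1/e-\rho(2,b)=O(1/b^2)$?
\end{problem}

\end{document}
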